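# The Klyachko–Mazhuga–Miroshnichenko theorem has an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that virtually free groups without nontrivial finite normal subgroups, and nontrivial free products of groups with laws, are strongly verbally closed. It uses neither Lee words nor decompositions of modules.

## 0. Introduction

Let $H$ be a subgroup of a group $G$. Following [MR14], one says that $H$ is *verbally closed* in $G$ if an equation

$$w(x_1,\dots,x_n)=h,\qquad\text{where } w\in F(x_1,\dots,x_n)\text{ and } h\in H,$$

is solvable in $H$ whenever it is solvable in $G$. One says that $H$ is *algebraically closed* in $G$ if the same is true of every finite system

$$\{w_1=1,\ \dots,\ w_m=1\},\qquad\text{where } w_i\in H*F(x_1,\dots,x_n).$$

A group $H$ is *strongly verbally closed* [Mazh18] if the first property implies the second for every overgroup $G$. Early examples include

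- abelian groups [Mazh18];
- free groups [KlMa18];
- fundamental groups of closed surfaces other than the Klein bottle [Mazh18].

We give a new proof of the following theorem of Klyachko, Mazhuga and Miroshnichenko.

**Theorem 1** [KMM18]. *A group $H$ is strongly verbally closed in each of the following cases:*

1. *$H$ is virtually free and has no nontrivial finite normal subgroups;*
2. *$H$ is the free product of a finite or infinite family $(H_i)_{i\in I}$ of nontrivial groups, where $|I|>1$ and each $H_i$ satisfies some nontrivial law.*

The original proof has two difficult parts. The non-dihedral case is deduced from [Mazh18], which rests on the test words of Lee [Lee02], built in turn from those of Ivanov [Iv98]. The infinite dihedral case is settled by studying modules over elementary abelian 2-groups. The theorem was later extended to arbitrary nontrivial free products [Mazh19] and to acylindrically hyperbolic groups without nontrivial finite normal subgroups [Bog18], [Bog19]. These extensions, which we do not reprove, need long constructions of test words of their own, and they rely on [KMM18] for the dihedral group.

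Our proof replaces both difficult parts by direct arguments. The first observation is that

> *it suffices to recognise primitive elements of a free group, and only up to conjugation and inversion.*

The word $[x^N,y]$ does this, and so an iterated commutator of powers can take the place of a Lee word. The second observation concerns the dihedral case:

> *the skew commutators of* [KMM18] *need only be applied to relators of the overgroup.*

The resulting equation is then obviously solvable in the overgroup, whose structure plays no role.

Several ideas are borrowed. The use of test words for verbal closedness is due to Myasnikov and Roman'kov [MR14]. Test words that depend on the tuple being tested, as ours do, occur in [Mazh19] and [Bog18]. The reductions in Section 2 follow [KlMa18], [Mazh18] and [KMM18]; we prove them in full. We quote only textbook facts on free groups, the Kurosh subgroup theorem (see [LS77]), and the following classical fact [Sta71]:

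> *an infinite virtually cyclic group has a finite normal subgroup with infinite cyclic or infinite dihedral quotient.*

Theorem 1 can also be expressed through retracts. Virtually free groups are equationally Noetherian (see [KlMa18]), and an equationally Noetherian algebraically closed subgroup of a finitely generated group is a retract ([MR14], Proposition 2.2). Hence, as in [KMM18], a verbally closed subgroup of type 1) in a finitely generated group is a retract.

Section 1 constructs the test elements. Section 2 proves Theorem 1 for all groups except the infinite cyclic and the infinite dihedral ones, which are treated in Section 3. Section 4 is an illustration and is not needed for the proof.

**Notation.** We put $[x,y]=xyx^{-1}y^{-1}$. The commutator subgroup of $V$ is $V'$, and $C(X)$ is the centraliser of $X$ in $H$. An element of a free group is *primitive* if it belongs to some basis. The length of a word $X$ is $|X|$. The *cyclic word* of an element of a free group is its cyclically reduced form, considered up to cyclic shifts; it depends only on the conjugacy class. We write $x\approx y$ if $x$ is conjugate to $y$ or to $y^{-1}$.

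## 1. Lemmata on free groups

In this section, $V$ is a free group of arbitrary rank. The first lemma is a simple instance of the big-powers argument (cf. [Bau62]).

**Lemma 1.** *If $x,y\in V$ do not commute and $N\ge3$, then the cyclic word of $[x^N,y]$ contains a subword $X^{N-2}$, where $X$ is a cyclically reduced conjugate of $x$.*

**Proof.** We have $[x^N,y]=x^Nz^N$, where $z=yx^{-1}y^{-1}$. Conjugate $x$ and $y$ simultaneously so that $x$ is a cyclically reduced word $X$ and, subject to this, $z$ is as short as possible. Write the reduced form of $z$ as $TZT^{-1}$ with $Z$ cyclically reduced. Then $|Z|=|X|$.

Suppose that $T$ is nonempty. Neither $X$ nor $X^{-1}$ begins with the first letter of $T$, since otherwise conjugation by this letter would shift $X$ cyclically and shorten $z$. Hence $X^NTZ^NT^{-1}$ is cyclically reduced.

Suppose that $T$ is empty. The words $X$ and $Z^{-1}$ have the same length, and they differ because $XZ=[x,y]\ne1$. Hence, at each of the two junctions of $X^NZ^N$ written on a circle, fewer than $|X|$ pairs of letters cancel. So $X^{N-2}$ survives. ∎

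**Lemma 2.** *Let $a\in V$ be primitive and let $1\ne h\in V'$. Then there is $N$ such that $[a^N,h]\ne1$ and, for all $x\in V$ and $y\in V'$,*

$$[x^N,y]\approx[a^N,h]\quad\Longrightarrow\quad x\approx a\ \text{ and }\ y\approx h.$$

**Proof.** Take a basis containing $a$. Since $h\notin\langle a\rangle$, we have $h\in\langle a\rangle B\langle a\rangle$ for a nonempty reduced word $B$ that neither begins nor ends with $a^{\pm1}$. Put $N=2|B|+3$. The cyclic word of $[a^N,h]$ is

$$W=a^NBa^{-N}B^{-1},$$

so $[a^N,h]\neq1$.

Let $[x^N,y]\approx[a^N,h]$. Then $x$ and $y$ do not commute. The word $W$ has fewer than $N-2$ letters different from $a^{\pm1}$. By Lemma 1, $x$ is therefore conjugate to $a^k$ for some $k\ne0$. Conjugating $x$ and $y$ simultaneously, we may assume that $x=a^k$. Then $y\in\langle a\rangle Y\langle a\rangle$ for a nonempty reduced word $Y$ that neither begins nor ends with $a^{\pm1}$, and

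$$a^{kN}Ya^{-kN}Y^{-1}\quad\text{is a cyclic shift of } W^{\pm1}.$$

The cyclic word $W^{\pm1}$ has exactly two maximal powers of $a$ of length at least $N$. They are $a^N$ and $a^{-N}$, and they are separated by $B$ and $B^{-1}$. Thus $k=\pm1$ and $Y=B^{\pm1}$.

Finally, let $\sigma$ be the exponent sum of $a$ in $B$. Since $h,y\in V'$, the element $h$ is conjugate to $Ba^{-\sigma}$, while $y$ is conjugate to $Ba^{-\sigma}$ or to $B^{-1}a^{\sigma}$. Hence $y\approx h$. ∎

The next lemma is a weak form of the theorems of Ivanov and Lee. The last part of its proof passes from several conjugacies to a simultaneous one; see [BV11] for much more general results of that kind.

**Test-element Lemma.** *Let $\pi$ be an epimorphism from a group $U$ onto a free group $V$ of rank at least three, and let $S\subseteq U$ be finite. Then there is $w\in U$ with the following property: every homomorphism $\varphi\colon U\to V$ with $\varphi(w)=\pi(w)$ agrees with $\pi$ on $S$ after composition with an inner automorphism of $V$.*

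**Proof.** Fix a basis of $V$. Its full preimage generates $U$, because the subgroup it generates contains $\ker\pi$ and maps onto $V$. So we may assume that $\pi(S)$ lies in the basis. We may also assume that $S$ contains elements $s_1,s_2,s_3$ with distinct images $a,b,c$.

Let $u_1,\dots,u_m$ be the list consisting of all elements of $S$, all products $st$ with $s,t\in S$ and $\pi(s)\ne\pi(t)$, and the product $s_1s_2s_3$. Every $\pi(u_i)$ is primitive. Put

$$w_0=[s_1,s_2],\qquad w_i=[u_i^{N_i},w_{i-1}],\qquad w=w_m,$$

where $N_i$ is given by Lemma 2 for $\pi(u_i)$ and $\pi(w_{i-1})$. The lemma applies because $1\ne\pi(w_{i-1})\in V'$ by induction. If $\varphi(w)=\pi(w)$, then Lemma 2, applied successively for $i=m,\dots,1$, gives $\varphi(w_{i-1})\approx\pi(w_{i-1})$ and

$$\varphi(u_i)\approx\pi(u_i)\qquad\text{for all } i.\tag{1}$$

For distinct basis letters $p,q$ and $\varepsilon=\pm1$, we have

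$$z\approx q\ \text{ and }\ p^\varepsilon z\approx pq\quad\Longrightarrow\quad z=p^nq^\varepsilon p^{-n}\ \text{ for some } n\in\mathbb Z.\tag{2}$$

Indeed, the reduced form of $z$ is $p^nTq^\delta T^{-1}p^{-n}$, where $\delta=\pm1$ and $T$ does not begin with $p^{\pm1}$. The cyclic word of $p^\varepsilon z$ is then $p^\varepsilon Tq^\delta T^{-1}$, so $T$ is empty and $\delta=\varepsilon$.

By (1), we can conjugate $\varphi$ so that $\varphi(s_1)=a^\varepsilon$ for some $\varepsilon=\pm1$. By (1) and (2), a further conjugation by a power of $a$ gives $\varphi(s_2)=b^\varepsilon$.

Call $s\in S$ *good* if $\varphi(s)=\pi(s)^\varepsilon$. Suppose that $t,t'$ are good and that the letters $p=\pi(t)$, $p'=\pi(t')$ and $q=\pi(s)$ are distinct. By (1) and (2), $\varphi(s)$ is a conjugate of $q^\varepsilon$ both by a power of $p$ and by a power of $p'$. Hence $s$ is good. This shows first that $s_3$ is good. It then shows that every $s\in S$ is good, since at least two of $a,b,c$ differ from $\pi(s)$.

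Finally, (1) for $s_1s_2s_3$ reads $a^\varepsilon b^\varepsilon c^\varepsilon\approx abc$. This forces $\varepsilon=1$, because neither $a^{-1}b^{-1}c^{-1}$ nor $cba$ is a cyclic shift of $abc$. ∎

## 2. Groups with free verbal subgroups

The following statement is a special case of Corollary 1 of [Mazh18].

**Proposition 1.** *Suppose that a verbal subgroup $V$ of a group $H$ is free of rank at least three and contains a finite subset with trivial centraliser in $H$. Then $H$ is strongly verbally closed.*

**Proof.** Let $H$ be verbally closed in $G$. Choose an epimorphism $\pi\colon F\to G$ with $F$ free, and put $K=\pi^{-1}(H)$.

Consider a finite system over $H$ with a solution in $G$. Lift the coefficients and the solution to $F$, and evaluate the left-hand sides of the equations on these lifts. The resulting values lie in $\ker\pi$. Together with the lifted coefficients, they form a finite set $A\subseteq K$. It suffices to find a homomorphism $\varphi\colon F\to H$ agreeing with $\pi$ on $A$, since it sends the lifted solution to a solution in $H$.

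Let $U$ be the verbal subgroup of $K$ defined by the same words as $V$. Then $U$ is normal in $K$, we have $\pi(U)=V$, and every homomorphism $F\to H$ maps $U$ into $V$. Choose a finite set $D\subseteq U$ with $C(\pi(D))=\{1\}$. Let $w\in U$ be given by the Test-element Lemma for

$$S=D\cup\{kdk^{-1}\mid k\in A,\ d\in D\}.$$

Regard the basis letters of $F$ as unknowns. The equation with left-hand side $w$ and right-hand side $\pi(w)\in H$ is solvable in $G$, hence in $H$. So there is a homomorphism $\varphi\colon F\to H$ with $\varphi(w)=\pi(w)$. After conjugation by an element of $V$, it agrees with $\pi$ on $S$. For $k\in A$ and $d\in D$, we obtain

$$\varphi(k)\pi(d)\varphi(k)^{-1}=\varphi(kdk^{-1})=\pi(k)\pi(d)\pi(k)^{-1}.$$

Thus $\pi(k)^{-1}\varphi(k)\in C(\pi(D))=\{1\}$. ∎

**Proposition 2.** *Theorem 1 holds if $H$ is neither infinite cyclic nor infinite dihedral.*

**Proof.** We begin with a construction common to both cases. Suppose that $H$ has a nonabelian free normal subgroup $L$ such that $H/L$ satisfies a nontrivial law $v=1$. The verbal subgroup $v(H)$ lies in $L$, and it is nontrivial because $L$ satisfies no nontrivial law. Being normal in $L$, it is a nonabelian free group. Hence $V=v(H)'$ is a verbal subgroup of $H$ that is free of infinite rank. Fix noncommuting $f,g\in V$. To apply Proposition 1, we need only a finite subset of $V$ with trivial centraliser.

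*Case 1).* If $H$ is virtually cyclic, then it is trivial by the fact quoted in the Introduction, and there is nothing to prove. Otherwise, $H$ has a nonabelian free normal subgroup $L$ of finite index $n$, and we take $v=x^n$. The group $C(\{f,g\})$ meets $L$ trivially, so it is finite. Therefore $C(D)=C(V)$ for some finite set $D$ with $\{f,g\}\subseteq D\subseteq V$. The subgroup $C(V)$ is finite and normal, hence trivial.

*Case 2) with $I$ finite.* Let $L$ be the kernel of the natural map from $H$ onto the direct product of the $H_i$. It meets all conjugates of the factors trivially, so it is free by the Kurosh theorem. The direct product satisfies a nontrivial law, namely the iterated commutator of the laws of the factors, written in disjoint sets of variables.

The group $L$ is nonabelian. Indeed, since $H$ is not dihedral, we can choose $1\ne h\in H_i$ and distinct nontrivial elements $k,k'$ of the free product of the other factors. The elements $[h,k]$ and $[h,k']$ lie in $L$, and their normal forms show that they do not commute.

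Suppose that $1\ne z\in C(\{f,g\})$. The group $\langle f,g,z\rangle$ is nonabelian and has nontrivial centre, so it is neither cyclic nor a nontrivial free product. By the Kurosh theorem, it lies in a conjugate of a factor. This contradicts $1\neq f\in L$. Thus $C(\{f,g\})=\{1\}$.

*Case 2) with $I$ infinite.* Let $H$ be verbally closed in $G$. The coefficients of a finite system lie in the free product $H_0$ of finitely many factors, and we may take at least three of them. Being a retract of $H$, the group $H_0$ is verbally closed in $G$. By the previous case, the system is solvable in $H_0$ if it is solvable in $G$. ∎

## 3. Infinite cyclic and infinite dihedral subgroups

The next theorem completes the proof of Theorem 1. Given a solution of a finite system in an overgroup, apply the theorem to the subgroup generated by $H$ and this solution. The retraction sends the solution to a solution in $H$.

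**Theorem 2.** *An infinite cyclic or infinite dihedral verbally closed subgroup $H$ of a finitely generated group $G$ is a retract of $G$.*

**Proof.** Regard $H$ as the group of maps $z\mapsto\pm z+m$ of $\mathbb Z$, with only the plus sign allowed in the cyclic case. Let $a$ be the map $z\mapsto z+1$. The elements outside $\langle a\rangle$ are *reflections*: they have order two and invert $a$.

Choose an epimorphism $\pi\colon F=F(x_1,\dots,x_n)\to G$ with $\pi(x_1)=a$. Put $R=\ker\pi$ and $Q=\langle r^2\mid r\in R\rangle$. The homomorphisms $F\to H$ are precisely

$$\varphi_{\varepsilon,t}\colon\ x_i\mapsto(z\mapsto\varepsilon_iz+t_i),\qquad \varepsilon\in E,\quad t\in\mathbb Z^n,$$

where $E=\{\pm1\}^n$ in the dihedral case and $E=\{(1,\dots,1)\}$ in the cyclic case.

*One sign vector.* Fix $\varepsilon\in E$. If $f\in F$ is a product of squares, then composing the maps above gives $\varphi_{\varepsilon,t}(f)=a^{\ell_f(t)}$, where $\ell_f$ is a linear form with integer coefficients. The forms $\ell_r$ with $r\in Q$ make up an additive group. Their common kernel

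$$\Lambda_\varepsilon=\{t\in\mathbb Z^n\mid\varphi_{\varepsilon,t}(Q)=\{1\}\}$$

is a direct summand of $\mathbb Z^n$, because the quotient is torsion-free. Let $P_\varepsilon\colon\mathbb Z^n\to\Lambda_\varepsilon$ be a projection.

The form $t\mapsto\ell_{x_1^2}(P_\varepsilon t-t)$ vanishes on $\Lambda_\varepsilon$, so it is a rational linear combination of the forms $\ell_r$. Clearing denominators, we find an integer $M>0$ and $r_\varepsilon\in Q$ such that $M\ell_{x_1^2}(P_\varepsilon t-t)=\ell_{r_\varepsilon}(t)$ for all $t$. In other words,

$$\varphi_{\varepsilon,t}\bigl(x_1^{2M}r_\varepsilon\bigr)=\varphi_{\varepsilon,P_\varepsilon t}(x_1)^{2M}\qquad\text{for all } t\in\mathbb Z^n.\tag{3}$$

Any positive multiple of $M$ also works, so we take the same $M$ for all $\varepsilon\in E$.

*All sign vectors together.* Define elements of $R$ by iterating the skew commutator of [KMM18]:

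$$r_{\varepsilon,0}=r_\varepsilon,\qquad r_{\varepsilon,i}=r_{\varepsilon,i-1}\,x_i\,r_{\varepsilon,i-1}^{\varepsilon_i}\,x_i^{-1}\quad(i=1,\dots,n).$$

Under $\varphi_{\delta,t}$, the element $r_\varepsilon$ becomes a power of $a$, and the $i$-th step multiplies the exponent by $1+\varepsilon_i\delta_i$. Hence

$$\varphi_{\delta,t}(r_{\varepsilon,n})=\begin{cases}\varphi_{\delta,t}(r_\varepsilon)^{2^n},&\text{if }\delta=\varepsilon;\\ 1,&\text{otherwise.}\end{cases}\tag{4}$$

Consider the equation

$$x_1^{2^{n+1}M}\prod_{\varepsilon\in E}r_{\varepsilon,n}=a^{2^{n+1}M}.$$

It has the solution $x_i\mapsto\pi(x_i)$ in $G$, because every $r_{\varepsilon,n}$ lies in $R$. So some $\varphi_{\delta,t}$ solves it in $H$. Put $\psi=\varphi_{\delta,P_\delta t}$. The images of $x_1^{2M}$ and $r_\delta$ lie in the abelian group $\langle a\rangle$, so (4) and (3) give

$$a^{2^{n+1}M}=\varphi_{\delta,t}\bigl(x_1^{2M}r_\delta\bigr)^{2^n}=\psi(x_1)^{2^{n+1}M}.$$

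Therefore $\psi(x_1)=a$. Also $\psi(Q)=\{1\}$, since $P_\delta t\in\Lambda_\delta$.

*The retraction.* Every element of $\psi(R)$ has trivial square, and $\psi(R)$ is normalised by $a=\psi(x_1)$. If $\psi(R)$ contained a reflection $c$, it would contain $[a,c]=a^2$, which has infinite order. Thus $\psi(R)=\{1\}$, and $\psi$ induces a homomorphism $\rho\colon G\to H$ with $\rho(a)=a$.

The image of a reflection under $\rho$ inverts $a$, so it is a reflection. Hence $\rho|_H$ is an automorphism of $H$, and $(\rho|_H)^{-1}\circ\rho$ is a retraction. ∎

## 4. An example

The last section of [KMM18] considers the direct product $G$ of two infinite dihedral groups $\langle a_i\rangle\rtimes\langle b_i\rangle$, $i=1,2$, and its dihedral subgroup $H$ generated by $a=a_1^3a_2^5$ and $b=b_1b_2$. Multiplying by relators, as in Section 3, gives a short equation showing that $H$ is not verbally closed.

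Under the substitution $(x,y,z)=(a_1,a_2,b_1)$, the word $u=x^6y^{10}$ becomes $a^2$, while

$$r=x^2zx^2z^{-1}\qquad\text{and}\qquad s=y^2zy^{-2}z^{-1}$$

become trivial. So the equation

$$u^2r^{-3}s^{-5}=a^4$$

is solvable in $G$.

Now let $x,y,z\in H$. If $z\in\langle a\rangle$, then $r=x^4$ and $s=1$, and the left-hand side is $y^{20}\in\langle a^{20}\rangle$. If $z$ is a reflection, then $r=1$ and $s=y^4$, and the left-hand side is $x^{12}\in\langle a^{12}\rangle$. Neither subgroup contains $a^4$.

## References

[Bau62] G. Baumslag, On generalised free products, *Math. Z.* **78** (1962), 423–438.

[Bog18] O. Bogopolski, Equations in acylindrically hyperbolic groups and verbal closedness, arXiv:1805.08071.

[Bog19] O. Bogopolski, On finite systems of equations in acylindrically hyperbolic groups, arXiv:1903.10906.

[BV11] O. Bogopolski, E. Ventura, On endomorphisms of torsion-free hyperbolic groups, *Internat. J. Algebra Comput.* **21** (2011), 1415–1446. See also arXiv:0903.2306.

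[Iv98] S. V. Ivanov, On certain elements of free groups, *J. Algebra* **204** (1998), 394–405.

[KlMa18] A. A. Klyachko, A. M. Mazhuga, Verbally closed virtually free subgroups, *Sb. Math.* **209**:6 (2018), 850–856. See also arXiv:1702.07761.

[KMM18] A. A. Klyachko, A. M. Mazhuga, V. Yu. Miroshnichenko, Virtually free finite-normal-subgroup-free groups are strongly verbally closed, *J. Algebra* **510** (2018), 319–330. See also arXiv:1712.03406.

[Lee02] D. Lee, On certain C-test words for free groups, *J. Algebra* **247** (2002), 509–540.

[LS77] R. C. Lyndon, P. E. Schupp, *Combinatorial group theory*, Springer, 1977.

[Mazh18] A. M. Mazhuga, Strongly verbally closed groups, *J. Algebra* **493** (2018), 171–184. See also arXiv:1707.02464.

[Mazh19] A. M. Mazhuga, Free products of groups are strongly verbally closed, *Sb. Math.* **210**:10 (2019), 1456–1492. See also arXiv:1803.10634.

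[MR14] A. Myasnikov, V. Roman'kov, Verbally closed subgroups of free groups, *J. Group Theory* **17** (2014), 29–40. See also arXiv:1201.0497.

[Sta71] J. Stallings, *Group theory and three-dimensional manifolds*, Yale Math. Monographs, 1971.
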